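\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cs}{\C^\times}
\newcommand{\tX}{\tilde X}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\IHT}{I\! H^*_{\bT}(X;\C)}
\newcommand{\Lloc}{\Lambda_{\operatorname{loc}}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
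\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Hypertoric quantum cohomology at $q=1$: a short proof}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
McBreen and Proudfoot showed that the intersection cohomology of an affine hypertoric variety
can be recovered from the quantum cohomology of its resolution at $q=1$.
We give a short proof by computing the eigenvalues of the sum of the Steinberg operators
that govern quantum multiplication.  The proof uses neither Hilbert series nor Orlik-Terao algebras.
\end{quote}}

\section{Introduction}
Let $\pi:\tX\to X$ be a conical symplectic resolution.  McBreen and Proudfoot \cite{MP} conjectured that
the intersection cohomology of $X$ arises by specializing the quantum cohomology of $\tX$
(Conjecture \ref{conj}), and they established this for hypertoric varieties.
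Our aim is to give a simpler proof of their theorem, in the same generality (Theorem \ref{main}).

Both sides of the theorem had been studied separately.  Proudfoot and Webster computed the intersection
Betti numbers of a hypertoric variety by counting points over finite fields \cite{PW}, and Braden and Proudfoot
identified its equivariant intersection cohomology with the Orlik-Terao algebra \cite{BP}.
McBreen and Shenfeld \cite{MS}, following the method of Braverman, Maulik, and Okounkov \cite{BMO},
computed the quantum cohomology of the resolution.  The proof in \cite{MP}, which is the only earlier proof
that we know, connects these results through a comparison of Hilbert series.  The conjecture was later related to
the quantum Hikita conjecture in \cite{KMP}.

The theorem asserts that a natural map $\psi$ from the cohomology of $\tX$ to a specialized quantum cohomology ring
is surjective, and that its kernel is the canonical complement $V$ of intersection cohomology.
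Quantum multiplication by a divisor has one pole for each circuit $C$, with residue proportional to a
Steinberg operator $L_C$.  Our proof rests on the operator
$$\Delta := -\sum_C L_C.$$
A short computation shows that $\Delta$ acts by the scalar $|F|$ on the part of the decomposition theorem
indexed by a flat $F$ (Proposition \ref{eigenvalue}).  It is therefore zero on intersection cohomology and invertible on $V$.
This gives all three parts of the theorem.  First, $V$ is spanned by the images of the operators $L_C$,
which $\psi$ kills.  Second, $\psi$ is surjective, because multiplying an intersection cohomology class by a divisor
involves no quantum correction.  Third, $\psi$ kills nothing else: along a generic curve through $q=1$,
the leading coefficient of any pole lies in $V$.

Section \ref{sec:statement} recalls the conjecture, and Section \ref{sec:hypertoric} proves it for hypertoric varieties.
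The background results that we quote are Theorems \ref{BBD}, \ref{strata}, \ref{cohom}, and \ref{quantum},
all of which predate \cite{MP}.  Some of our preliminary lemmas come from \cite{MS} and \cite{MP};
we say so where they occur, and we include their proofs.

\section{Statement of the conjecture}\label{sec:statement}
In this section we fix notation and recall the conjecture, following \cite[\S 2]{MP}.

\subsection{BBD decomposition}
Let $T$ be a torus with a Hamiltonian action on $\tX$ that commutes with the conical action of $\cs$,
and put $\bT := T\times\cs$.  Let
$$M := H^*_\bT(\tX;\C)\qquad\text{and}\qquad B := H^*_\bT(*;\C) = H^*_T(*;\C)[\hbar].$$
Since $\tX$ has no odd cohomology \cite[2.5]{BPW}, $M$ is a free $B$-module.  In particular, we may cancel $\hbar$ in $M$.

Let $Z_0,\ldots,Z_r$ be the components of the {\bf Steinberg variety} $Z := \tX\times_X\tX$, where $Z_0$ is the diagonal.
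Their classes form a basis of the convolution algebra $H := H^{BM}_{2\dim X}(Z;\C)$.  This algebra acts on $M$
by degree-preserving $B$-linear maps, and we write $L_i$ for the action of $[Z_i]$.  Put
$$H_+ := \C\{[Z_1],\ldots,[Z_r]\},\qquad M_0 := \bigcap_{i=1}^r\Ker(L_i),\qquad V := \sum_{i=1}^r\Im(L_i).$$
Fix a stratification of $X$ such that $\pi$ is locally trivial along each stratum.
We use the decomposition theorem for the semismall map $\pi$ in the following form \cite[\S 8.6 \& \S 8.9]{CG}.

\begin{theorem}\label{BBD}
The algebra $H$ is semisimple, and $H_+$ is a two-sided ideal.  Call $H/H_+$ the trivial $H$-module.
\begin{enumerate}
\item We have $M = M_0\oplus V$.  The summand $M_0$ is canonically isomorphic to $\IHT$, and $V$ is
a direct sum of nontrivial simple $H$-modules.
\item For all $x\in X$, the algebra $H$ acts on each group $H^k(\pi^{-1}(x);\C)$, and the restriction map
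$M\to H^*(\pi^{-1}(x);\C)$ is $H$-linear.
\item Every nontrivial simple $H$-module occurs in $H^{c}(\pi^{-1}(x);\C)$ for some point $x$ lying in a stratum
of complex codimension $c>0$.
\end{enumerate}
\end{theorem}

To see where (2) and (3) come from, recall that $H$ is the endomorphism algebra of
$$R\pi_*\C[\dim X]\cong\bigoplus_{(\Sigma,\chi)} \operatorname{IC}(\Sigma,\chi)\otimes V_{(\Sigma,\chi)},$$
where $\Sigma$ is a stratum and $\chi$ is a simple local system on it.  The simple $H$-modules are the nonzero
spaces $V_{(\Sigma,\chi)}$, and the dense stratum contributes only the trivial one.  The stalk at $x\in\Sigma$ in degree $-\dim\Sigma$
is $H^{\operatorname{codim}\Sigma}(\pi^{-1}(x);\C)$, and it contains $\chi_x\otimes V_{(\Sigma,\chi)}$.

\subsection{Quantum cohomology}
Let $\Lambda$ be the semigroup ring spanned by the symbols $q^\beta$ for effective curve classes $\beta$, and let
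$\hat\Lambda$ be its completion at $q=0$.  We write $*$ for the equivariant quantum product on $M\otimes\hat\Lambda$.
As in \cite[\S 2.3]{MP}, the parameter $q^\beta$ is modified by a sign $(-1)^{(\beta,\kappa)}$, where $\kappa\in H^2(\tX;\Z/2\Z)$;
the hypertoric sign is given in Section \ref{sec:qc}.

Let $Q$ be the subalgebra of $M\otimes\hat\Lambda$ generated by $M\otimes\Lambda$, and let $\mm\subset\Lambda$ be the ideal
generated by the elements $1-q^\beta$.  Define
$$R := Q/\mm Q\qquad\text{and}\qquad R' := R/\Ann(\hbar),$$
and let $\psi$ be the $B$-linear map $M\hookrightarrow Q\twoheadrightarrow R'$.  Thus
\begin{equation}\label{kernel}
\psi(m)=0\quad\Longleftrightarrow\quad \hbar m\in\mm Q.
\end{equation}

\begin{conjecture}[{\cite[2.5]{MP}}]\label{conj}
The map $\psi$ is surjective with kernel $V$.  It therefore induces an isomorphism $\IHT\cong R'$ of graded $B$-modules.
\end{conjecture}

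\begin{example}
For $\tX = T^*\mathbb{P}^1$, the ring $M = \C[u_1,u_2,\hbar]/\langle u_1u_2\rangle$ has a $B$-basis consisting of $1$
and $v := u_1+u_2-\hbar$.  These are eigenvectors of $\Delta = -L_1$, with eigenvalues $0$ and $2$.
The quantum relation can be written as $\hbar v = (q-1)(u_1-\hbar)*(u_2-\hbar)$, so $\psi(v)=0$.
If $\psi(1)$ were also zero, then $Q$ would contain $\hbar/(1-q)$.  Elements of $Q$ can have poles of any order at $q=1$,
but the proof of Lemma \ref{KinV} will show that the leading coefficient of such a pole is always a multiple of $v$.
\end{example}

\section{Hypertoric varieties}\label{sec:hypertoric}
We now specialize to hypertoric varieties and prove Conjecture \ref{conj} for them.

\subsection{Definitions}
Let $a_1,\ldots,a_n$ be nonzero primitive vectors spanning a lattice $N$.  We assume that they are {\bf unimodular}
(a subset that spans $N_\C$ also spans $N$) and have {\bf no co-loops} (any $n-1$ of them span $N$).
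The surjection $\Z^n\to N$ induces a map of tori $(\cs)^n\to T$, with kernel $K$.
The moment map $\mu_K$ for the action of $K$ on $T^*\C^n$ has zero set
$$\mu_K^{-1}(0) = \big\{(z,w)\mid (z_1w_1,\ldots,z_nw_n)\in N_\C^\vee\subset\C^n\big\}.$$
Let $\theta\in\Z^n$ be generic, in the sense that the hyperplanes $\langle a_i,\cdot\rangle+\theta_i=0$ form a simple
arrangement.  Regarding $\theta$ as a character of $K$, put
$$\tX := \mu_K^{-1}(0)\mmod_{\!\theta}\,K\qquad\text{and}\qquad X := \mu_K^{-1}(0)\mmod_{\!0}\,K.$$
Then $\pi:\tX\to X$ is a conical symplectic resolution \cite[3.2 \& 3.3]{BD}, with a Hamiltonian action of $T$ and with
$\cs$ scaling the cotangent fibers.

The {\bf rank} of a set $S\subset[n]$ is the dimension of the span of $\{a_i\mid i\in S\}$, and $\langle S\rangle$
denotes the set of all $j$ such that $a_j$ lies in this span.  We call $S$ {\bf independent} if $\rk S=|S|$,
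and a {\bf flat} if $\langle S\rangle = S$.  A {\bf circuit} is a minimal dependent set.  By unimodularity,
a circuit $C$ supports a relation $\sum C_ia_i=0$ with $C_i=\pm1$ for $i\in C$ and $C_i=0$ otherwise.
We fix the overall sign by requiring that
$$\beta_C := (C_1,\ldots,C_n)\in\Ker(\Z^n\to N)\cong H_2(\tX;\Z)$$
be effective, and we put $C^\pm := \{i\mid C_i=\pm1\}$.

For a flat $F$, let $K_F := K\cap(\cs)^F$, and let $\tX_F$ be the smooth hypertoric variety obtained in the same way
from the action of $K_F$ on $T^*\C^F$ (here co-loops are allowed).  Its {\bf core} is
$\mathcal{N}_F\mmod_{\!\theta}\,K_F$, where $\mathcal{N}_F\subset T^*\C^F$ is the set of points whose $K_F$-orbit closure contains $0$.
The core is a deformation retract of $\tX_F$ \cite[\S 6]{HS}.
We apply Theorem \ref{BBD} to the following stratification \cite[2.4--2.6]{PW}.

\begin{theorem}\label{strata}
The variety $X$ has a stratum $\Sigma_F$ of codimension $2\rk F$ for each flat $F$.  It consists of the closed $K$-orbits
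on which $\{i\mid z_i=w_i=0\}=F$.  The map $\pi$ is locally trivial along $\Sigma_F$, with fiber the core of $\tX_F$.
\end{theorem}

\subsection{Cohomology}
The $i^\text{th}$ coordinate character of $K$ defines a $\bT$-equivariant line bundle on $\tX$ with invariant section $z_i$.
Let $u_i\in M$ be its Euler class, and let $u_S := \prod_{i\in S}u_i$.  For each circuit $C$, define polynomials
$$g_C := \prod_{i\in C^+}u_i\prod_{i\in C^-}(u_i-\hbar),\qquad
h_C := \prod_{i\in C^+}(u_i-\hbar)\prod_{i\in C^-}u_i,\qquad
f_C := \frac{g_C-h_C}{\hbar}.$$
Then $f_C$ is a $\C[\hbar]$-linear combination of the monomials $u_S$ with $S\subsetneq C$, and
\begin{equation}\label{fC}
f_C\equiv\sum_{i\in C}C_i\,u_{C\sm\{i\}}\pmod\hbar.
\end{equation}
The next result is contained in \cite[4.4]{HP} and \cite[1.1]{HS}.

\begin{theorem}\label{cohom}
The ring $M$ is generated by $u_1,\ldots,u_n,\hbar$, and $g_C=0$ in $M$ for every circuit $C$.
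An element $y\in N_\C^\vee\subset B$ maps to $\sum_j\langle a_j,y\rangle u_j$.
For every flat $F$, the ring $H^*(\tX_F;\C)$ is generated by the analogous classes $u_i$ with $i\in F$.
\end{theorem}

Given an independent set $S$, choose elements $y_i\in N_\C^\vee$ with $\langle a_j,y_i\rangle=\delta_{ij}$ for $i,j\in S$.  Then
\begin{equation}\label{linear}
y_i = u_i+\sum_{j\notin S}\langle a_j,y_i\rangle u_j\;\in\; M.
\end{equation}
The following standard fact also appears as \cite[3.3]{MP}.

\begin{lemma}\label{span}
The classes $u_S$ with $S$ independent generate $M$ as a $B$-module.
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, we may set $\hbar$ and $N^\vee_\C$ equal to zero.  Then $u_C=0$ for every circuit $C$.
So if $S$ is independent and $j\notin S$, either $S\cup\{j\}$ is independent or $u_ju_S=0$.  If $i\in S$, then
\eqref{linear} writes $u_iu_S$ as a combination of such products.  The span of our classes is therefore an ideal, and it contains $1$.
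\end{proof}

\begin{lemma}\label{fiber}
For $x\in\Sigma_F$, the restriction $M\to H^*(\pi^{-1}(x);\C)$ is surjective, and it kills $u_i$ for all $i\notin F$.
\end{lemma}

\begin{proof}
Represent $x$ by a point $p$ with closed orbit; the stabilizer of $p$ is $K_F$.  By the Hilbert-Mumford criterion,
the points whose orbit closure contains $p$ form the set $K\cdot(p+\mathcal{N}_F)\cong K\times_{K_F}\mathcal{N}_F$.
Hence translation by $p$ identifies the core of $\tX_F$ with $\pi^{-1}(x)$, and the line bundle associated with a character of $K$
pulls back to the line bundle associated with its restriction to $K_F$.  For $i\notin F$, the $i^\text{th}$ coordinate
character is trivial on $K_F$, so $u_i$ restricts to zero.  The remaining classes generate
$H^*(\pi^{-1}(x);\C)\cong H^*(\tX_F;\C)$ by Theorem \ref{cohom}.
\end{proof}

\subsection{Quantum cohomology}\label{sec:qc}
For a polynomial $f$ in $u_1,\ldots,u_n,\hbar$, we continue to write $f$ for its value in $M$, and we write $f^*\in Q$
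for its value computed with quantum products.  Call $f$ {\bf small} if it is a $\C[\hbar]$-linear combination of
monomials $u_S$ with $S$ independent.

For $S\subset[n]$, let $D_S\subset\tX$ be the locus where $z_iw_i=0$ for all $i\in S$.  It is a union of fibers of $\pi$.
The map $(z_1w_1,\ldots,z_nw_n):T^*\C^n\to\C^n$ is flat, hence so are its base change $\mu_K^{-1}(0)\to N_\C^\vee$ and the
induced map $\tX\to N^\vee_\C$.  Thus $D_S$ has codimension $\rk S$.

The next theorem is due to McBreen and Shenfeld \cite[4.2 \& 1.1]{MS}.  The support of $L_C$ is visible from its construction,
and is recorded in the proof of \cite[5.1]{MS}.  Our modified parameter $q^{\beta_C}$ is their $(-1)^{|C|}q^{\beta_C}$.

\begin{theorem}\label{quantum}
There are elements $L_C\in H_+$, indexed by circuits and supported on $D_C\times D_C$, such that
\begin{equation}\label{divisor}
u_j*m = u_jm+\hbar\sum_C C_j\,\frac{q^{\beta_C}}{1-q^{\beta_C}}\,L_C(m)
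\end{equation}
for all $j\in[n]$ and $m\in M$.  Furthermore, $g_C^* = q^{\beta_C}h_C^*$ for every circuit $C$.
\end{theorem}

Since $\hbar f_C = g_C-h_C$, the last relation gives
\begin{equation}\label{relation}
\hbar f_C^* = (q^{\beta_C}-1)\,h_C^*\qquad\text{and}\qquad g_C^* = -\hbar\,\frac{q^{\beta_C}}{1-q^{\beta_C}}\,f_C^*.
\end{equation}
The following lemma and its proof come from \cite[5.1]{MS} and \cite[3.4]{MP}.

\begin{lemma}\label{small}
If $S$ is independent and $C\not\subset\langle S\rangle$, then $L_C(u_S)=0$.  Consequently, $f^*=f$ for every small polynomial $f$,
and $Q$ is generated as an algebra over $B\otimes\Lambda$ by $u_1,\ldots,u_n$.
\end{lemma}

\begin{proof}
The class $u_S$ is supported on $D_S$, which is a union of fibers of $\pi$.  So $L_C(u_S)$ is supported on
$D_S\cap D_C = D_{S\cup C}$.  This locus has complex codimension greater than $|S|$, while $L_C(u_S)$ has degree $2|S|$,
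so the class vanishes.  Now \eqref{divisor} gives $u_j*u_S=u_ju_S$ whenever $j\notin\langle S\rangle$,
and induction on $|S|$ gives $u_S^*=u_S$.  The last statement then follows from Lemma \ref{span}.
\end{proof}

We can now write down $L_C$ completely.  The computation is adapted from the proof of \cite[3.10]{MP}; see also \cite[5.2]{MS}.

\begin{lemma}\label{formula}
Let $S$ be independent and let $C$ be a circuit.  If $C\sm S$ consists of a single element $j$, then the polynomial $u_{S\sm C}f_C$ is small and
$$L_C(u_S) = -C_j\,u_{S\sm C}f_C.$$
Otherwise $L_C(u_S)=0$.
\end{lemma}

\begin{proof}
If $C\not\subset\langle S\rangle$, then $|C\sm S|>1$ and Lemma \ref{small} applies.
Otherwise, pick $j\in C\sm S$, and let $C'$ be the unique circuit in $S\cup\{j\}$.  Note that $C=C'$ if and only if $C\sm S=\{j\}$.
Every subset of $S\cup\{j\}$ that does not contain $C'$ is independent, so the polynomials
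$u_{S\sm C'}f_{C'}$ and $u_ju_S-u_{S\sm C'}g_{C'}$ are small.  By Lemma \ref{small} and the second equation in \eqref{relation},
$$u_j*u_S\;\equiv\;(u_{S\sm C'}g_{C'})^*\;=\;-\hbar\,\frac{q^{\beta_{C'}}}{1-q^{\beta_{C'}}}\,u_{S\sm C'}f_{C'}\pmod{M}.$$
Compare the coefficient of $q^{\beta_C}$ here with its coefficient in \eqref{divisor}.  Distinct circuits have
non-proportional curve classes, so $\hbar\,C_jL_C(u_S)$ equals $-\hbar\,u_{S\sm C}f_C$ if $C=C'$, and is zero otherwise.
\end{proof}

\subsection{The operator $\Delta$}
Let $\Delta := -\sum_C L_C\in H_+$, where the sum runs over all circuits.

\begin{proposition}\label{eigenvalue}
For $x\in\Sigma_F$, the element $\Delta$ acts on $H^{2\rk F}(\pi^{-1}(x);\C)$ by the scalar $|F|$.
\end{proposition}

\begin{proof}
We compute in $H^*(\pi^{-1}(x);\C)$, where $\hbar$ and $N_\C^\vee$ vanish.  By Lemmas \ref{span} and \ref{fiber},
the part of degree $2\rk F$ is spanned by the classes $u_S$ with $S$ independent and $\langle S\rangle=F$.  Fix such an $S$.
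The circuits $C$ with $|C\sm S|=1$ correspond bijectively to the elements $j\in F\sm S$, via the relations
$a_j=\sum_{i\in S}\langle a_j,y_i\rangle a_i$.  For the circuit corresponding to $j$, we thus have
$C_iC_j=-\langle a_j,y_i\rangle$ for all $i\in S$.  Lemma \ref{formula} and \eqref{fC} give
$$-L_C(u_S) = u_S-\sum_{i\in S}\langle a_j,y_i\rangle\,u_j\,u_{S\sm\{i\}}.$$
By \eqref{linear} and Lemma \ref{fiber}, we have $\sum_{j\in F\sm S}\langle a_j,y_i\rangle u_j=-u_i$.  Summing over $j$, we obtain
\[\Delta(u_S) = |F\sm S|\,u_S+|S|\,u_S = |F|\,u_S.\qedhere\]
\end{proof}

\begin{corollary}\label{invertible}
The operator $\Delta$ restricts to a bijection from $V$ to $V$.
\end{corollary}

\begin{proof}
By Theorem \ref{BBD}, $V$ is a direct sum of simple $H$-modules, each of which occurs in $H^{2\rk F}(\pi^{-1}(x);\C)$ for some
nonempty flat $F$ and some $x\in\Sigma_F$.  On such a summand, $\Delta$ acts by $|F|\neq0$.
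\end{proof}

\subsection{The kernel and image of $\psi$}
We deduce the theorem from Corollary \ref{invertible} in three steps.  The first uses the same observation as \cite[3.9]{MP}.

\begin{lemma}\label{VinK}
$V\subset\Ker(\psi)$.
\end{lemma}

\begin{proof}
Since $V=\Delta(V)\subset\sum_C\Im(L_C)$, Lemmas \ref{span} and \ref{formula} reduce us to showing that $\psi$ kills every small
polynomial of the form $u_{S\sm C}f_C$.  By Lemma \ref{small} and \eqref{relation},
\[\hbar\,u_{S\sm C}f_C = \hbar\,(u_{S\sm C}f_C)^* = (q^{\beta_C}-1)\,(u_{S\sm C}h_C)^*\in\mm Q.\qedhere\]
\end{proof}

\begin{lemma}\label{surjective}
The map $\psi$ is surjective.
\end{lemma}

\begin{proof}
By Lemma \ref{VinK}, we have $\psi(M)=\psi(M_0)$.  For $m\in M_0$, every $L_C(m)$ vanishes, so $u_j*m=u_jm$ and
\begin{equation}\label{product}
\psi(u_j)\,\psi(m)=\psi(u_jm).
\end{equation}
Thus the $B$-submodule $\psi(M)\subset R'$ contains $1$ and is stable under multiplication by the elements $\psi(u_j)$.
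These elements generate $R'$ as a $B$-algebra by Lemma \ref{small}.
\end{proof}

\begin{lemma}\label{KinV}
$\Ker(\psi)\subset V$.
\end{lemma}

\begin{proof}
We first restrict to a generic curve through $q=1$.  Let $\Lloc\subset\hat\Lambda$ be obtained from $\Lambda$ by inverting
the elements $1-q^{\beta_C}$.  By \eqref{divisor}, the commuting operators $u_j*$ preserve $M\otimes\Lloc$, which
therefore contains $Q$ by Lemma \ref{small}.  Choose $\xi\in\C^n$ with $\xi\cdot\beta_C\neq0$ for all $C$.
The substitution $q^\beta=e^{(\xi\cdot\beta)t}$ defines a homomorphism $\Lloc\to\C((t))$ that takes $\Lambda$ into $\C[[t]]$
and $\mm$ into $t\,\C[[t]]$.  It induces a map $\sigma:Q\to M\otimes\C((t))$, and it turns the operators $u_j*$ into commuting
$\C((t))$-linear operators $U_j$ on $M\otimes\C((t))$.

Put $\mathcal{M} := M\otimes\C[[t]]$ and $\Xi := \sum_j\xi_jU_j$.  Since $e^{s}/(1-e^{s})$ has a simple pole at $s=0$ with residue $-1$, we have
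$$U_j = -\frac{\hbar}{t}\sum_C\frac{C_j}{\xi\cdot\beta_C}\,L_C+O(1)\qquad\text{and hence}\qquad \Xi=\frac{\hbar}{t}\,\Delta+O(1),$$
where $O(1)$ denotes an operator that preserves $\mathcal{M}$.  Since $\Im(L_C)\subset V=\Delta(V)$, it follows that
\begin{equation}\label{step}
U_j\,\mathcal{M}\;\subset\;\mathcal{M}+t^{-1}\hbar V\;=\;\mathcal{M}+\Xi V.
\end{equation}

Consider the $\C[[t]]$-module $E := \sum_{k\geq0}\Xi^k\mathcal{M}$.  Each $U_j$ commutes with $\Xi$, so \eqref{step} shows that
$U_jE\subset E$.  By Lemma \ref{small}, we get $\sigma(Q)\subset E$, and thus $\sigma(\mm Q)\subset tE$.
The inclusion \eqref{step} also gives $\Xi^k\mathcal{M}\subset\Xi^{k-1}\mathcal{M}+\Xi^kV$ for $k\geq 1$, so
$$E=\mathcal{M}+\Xi V+\Xi^2V+\cdots.$$

Now let $m$ be a nonzero element of $\Ker(\psi)$.  By \eqref{kernel}, we have $t^{-1}\hbar m\in E$.  This element is not in $\mathcal{M}$, so
$$t^{-1}\hbar m=\ell+\Xi v_1+\cdots+\Xi^kv_k$$
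for some $k\geq1$, $\ell\in\mathcal{M}$, and $v_1,\ldots,v_k\in V$ with $v_k\neq0$.  The coefficient of $t^{-k}$ on the right is
$\hbar^k\Delta^k(v_k)$, which is nonzero by Corollary \ref{invertible}.  Hence $k=1$ and $m=\Delta(v_1)\in V$.
\end{proof}

\begin{theorem}\label{main}
For every hypertoric variety, the map $\psi:H^*_\bT(\tX;\C)\to R'$ is surjective with kernel $\sum_{i=1}^r\Im(L_i)$.
In particular, it induces an isomorphism $\IHT\cong R'$ of graded $B$-modules.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{VinK}, \ref{surjective}, and \ref{KinV} with Theorem \ref{BBD}(1).
\end{proof}

\begin{remark}
The identities in Theorems \ref{cohom} and \ref{quantum} persist when $T$ is replaced by a subtorus.
The same proof therefore applies to any subtorus, and in particular to $\cs$-equivariant cohomology.
\end{remark}

\begin{remark}
Equation \eqref{product} describes the resulting ring structure on $\IHT\cong M_0$ in classical terms.
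Multiplication by the generator $\psi(u_j)$ is cup product with $u_j$, followed by projection to $M_0$ along $V$.
\end{remark}

\subsection{Comparison with previous work}
The proof in \cite{MP} begins by presenting $R'$ as the algebra
$$OT_\hbar := \C[u_1,\ldots,u_n,\hbar]\big/\langle f_C\mid\text{$C$ a circuit}\rangle,$$
a deformation of the Orlik-Terao algebra.  Surjectivity of $\psi$ is deduced there from a spanning theorem
\cite[A.3]{MP}, which relies on the canonical isomorphisms of \cite{BP}.
The kernel is found by two comparisons of Hilbert series.  These use the flatness of $OT_\hbar$ \cite[A.9]{MP},
the Gr\"obner degeneration of \cite{PS}, an initial term argument based on a double induction \cite[3.12 \& 3.13]{MP},
and the intersection Betti numbers of \cite[4.3]{PW}.
None of these results is used above.  From \cite{PW} we take only the stratification, and we need to know only that
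the quantum relations hold, not that they generate all relations.

In fact, the presentation of $R'$ now follows from the theorem.

\begin{proposition}\label{OT}
The assignment $u_i\mapsto\psi(u_i)$ defines an isomorphism of $\C[\hbar]$-algebras $OT_\hbar\to R'$.
\end{proposition}

\begin{proof}
The map is well defined by \eqref{relation} and surjective by Lemma \ref{small}.  By Theorem \ref{main}, $R'\cong M_0$ is a nonzero
graded summand of a free $B$-module, and is therefore free.  So $R'/\hbar R'$ contains $\Sym N^\vee_\C$ and has Krull dimension
at least $\rk N$.  By \eqref{fC} and \cite[Theorem 4]{PS}, $OT_\hbar/\hbar\,OT_\hbar$ is the ring $\C[a_1^{-1},\ldots,a_n^{-1}]$,
which is a domain of dimension $\rk N$.  Hence our map is an isomorphism modulo $\hbar$.
Since $R'$ has no $\hbar$-torsion, the kernel $J$ satisfies $J=\hbar J$.  Since $J$ is graded, it is zero.
\end{proof}

For the configurations considered here, and over $\C$, this recovers the spanning and flatness theorems of \cite[A.3 \& A.9]{MP}.
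Their spanning theorem also covers configurations that are not unimodular, which our argument does not reach.

Finally, the operator $\Delta$ has several antecedents.  It is a standard fact that the sum of the residues of a flat connection
of Knizhnik-Zamolodchikov type commutes with each residue, and Peters \cite{Pe} studies the corresponding holonomy relations among
the hypertoric operators $L_C$.  For the Springer resolution \cite{BMO}, the analogue of $\Delta$ is the central element
$\sum_{\alpha>0}(1-s_\alpha)$ of the group algebra of the Weyl group.  Proposition \ref{eigenvalue} is close in spirit
to the theorem of Kook, Reiner, and Stanton \cite{KRS}, which expresses the eigenvalues of the Laplacian of a matroid complex
in terms of the cardinalities of flats.  To our knowledge, $\Delta$ has not previously been applied to Conjecture \ref{conj}.

\end{document}
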